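# CCZ- and EA-equivalence of quadratic functions beyond the APN case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshiara proved that CCZ-equivalent quadratic APN functions are EA-equivalent. We show that differential uniformity $2$ can be replaced by differential uniformity less than $2^{n/3}$, and that this bound is sharp. At the threshold we determine the form of all exceptions; the non-APN Gold function $X^{q+1}$ on $\mathbb F_{q^3}$, $q\ge4$, is one of them. In odd characteristic we prove that any two CCZ-equivalent quadratic functions are EA-equivalent.

## 1. Introduction

Let $p$ be prime, $V=\mathbb F_p^n$ and $Y=\mathbb F_p^m$. Functions $F,G:V\to Y$ are *CCZ-equivalent* if an affine permutation of $V\times Y$ maps the graph of $F$ onto that of $G$. They are *EA-equivalent* if $G=A_1\circ F\circ A_2+A_3$, with all $A_i$ affine and $A_1,A_2$ bijective. *Quadratic* means of algebraic degree at most two over $\mathbb F_p$.

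Call a quadratic function $F$ **rigid** if every quadratic function CCZ-equivalent to $F$ is EA-equivalent to $F$. The second function must be assumed quadratic, since the CCZ-class of $F$ often contains functions of higher degree [7].

### Previous results

Bracken, Byrne, McGuire and Nebe [1] proved that the APN Gold functions are rigid. Yoshiara [10] then proved Edel's conjecture that every quadratic APN function on $\mathbb F_{2^n}$ is rigid. Dempwolff and Edel [6] developed the underlying theory of translation groups of APN functions, allowing larger target spaces.

The two equivalences also coincide for planar functions [9], and for Boolean and vectorial bent functions [2, 3]. Dempwolff [5] decided when two power functions are CCZ-equivalent. The recent paper [8] lists these cases and adds functions close to a planar function. To my knowledge, rigidity of general quadratic functions has been neither proved nor disproved in any characteristic.

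### New results

For $p=2$, let $\delta(F)$ be the differential uniformity of $F$. Let $\Lambda(F)$ be the largest absolute Walsh coefficient of a non-affine component of $F$, with $\Lambda(F)=0$ if $F$ is affine. Both are CCZ-invariants.

**Theorem 1.** *A quadratic function $F:\mathbb F_2^n\to\mathbb F_2^m$ is rigid if any one of the following holds:*

- *(i) $\delta(F)<2^{n/3}$;*
- *(ii) $\Lambda(F)<2^{2n/3}$;*
- *(iii) $n\le5$.*

Yoshiara's theorem is the case $\delta(F)=2$, $m=n$. Next we settle the question of [1] for all Gold exponents.

**Theorem 2.** *Let $0<r<n$ and $t=\gcd(r,n)$. The function $X^{2^r+1}$ on $\mathbb F_{2^n}$ is rigid unless $n=3t$ and $t\ge2$. In that case its CCZ-class contains exactly two EA-classes of quadratic functions.*

These exceptions have $\delta=2^{n/3}$ and $\Lambda=2^{2n/3}$, and the first has $n=6$. So **all three conditions in Theorem 1 are sharp**.

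To describe the threshold case, put $q=2^t$, $\mathbb F=\mathbb F_q$ and $U=\mathbb F^2$. For $\mathbb F_2$-quadratic maps $H:U\to U$ and $J:U\to\mathbb F_2^k$, define
$$F_{H,J}(u,z)=\bigl(u_1u_2,\ zu+H(u),\ J(u)\bigr),\qquad (u,z)\in U\times\mathbb F.$$
Write $F_H$ when $k=0$. The map $N(u)=u_1u_2\,u=(u_1^2u_2,\,u_1u_2^2)$ is quadratic over $\mathbb F_2$.

**Theorem 3.** *Let $n=3t$.*

- *(a) We have $\delta(F_{H,J})=q$. Up to EA-equivalence, the quadratic functions CCZ-equivalent to $F_{H,J}$ are exactly the $F_{H+cN,J}$ with $c\in\mathbb F$.*
- *(b) Every non-rigid quadratic $F:\mathbb F_2^n\to\mathbb F_2^m$ with $\delta(F)=q$ is EA-equivalent to some $F_{H,J}$.*
- *(c) If $t\ge4$, there is an $H$ for which the $q$ functions $F_{H+cN}$ are pairwise EA-inequivalent.*

Thus a CCZ-class with $\delta=2^{n/3}$ contains at most $2^{n/3}$ quadratic EA-classes, and this bound is attained for $t\ge4$. Also, every differentially $4$-uniform quadratic function is rigid, except for some with $n=6$ that are EA-equivalent to an $F_{H,J}$.

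**Theorem 4.** *If $p$ is odd, every quadratic function $\mathbb F_p^n\to\mathbb F_p^m$ is rigid.*

The use of translation groups and Sylow's theorem comes from [1, 6, 10]. The description of regular abelian affine groups by commutative rings, used in Lemma 7, is due to Caranti, Dalla Volta and Sala [4]. We prove what we need from these sources.

## 2. Translation groups

The *polar map* of a quadratic function $F$ is the bilinear map
$$B_F(a,b)=F(a+b)-F(a)-F(b)+F(0).$$
Put $\mathcal B_F=\{\lambda\circ B_F:\lambda\in Y^*\}$. Two spaces of bilinear forms are *congruent* if an isomorphism of the underlying vector spaces carries one onto the other.

The polar map determines $F$ up to an affine summand. Also, two linear maps on $Y^*$ with the same image differ by an automorphism of $Y^*$. Hence quadratic functions $F,G:V\to Y$ are EA-equivalent if and only if $\mathcal B_F$ and $\mathcal B_G$ are congruent.

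Let $C=C_F$ be the space of functions $V\to\mathbb F_p$ spanned by the affine functions and the components of $F$. Let $\operatorname{Aut}(C)$ be the group of permutations of $V$ preserving $C$.

A regular elementary abelian group $R\le\operatorname{Sym}(V)$ defines a vector space structure $V_R$ on the set $V$, in which the sum of $r(0)$ and $r'(0)$ is $rr'(0)$. Call $R$ a **translation group** of $C$ if $C$ contains all $R$-affine functions and consists of $R$-quadratic functions. In that case, let $\mathcal B_R$ be the space of polar forms on $V_R$ of the members of $C$. The ordinary translations form a translation group with form space $\mathcal B_F$.

If $R$ is a translation group, $f\in C$ and $r\in R$, then $f\circ r-f$ is $R$-affine. Thus $R\le\operatorname{Aut}(C)$. Every conjugate $R'$ of $R$ in $\operatorname{Aut}(C)$ is a translation group. A conjugating element is an affine isomorphism $V_R\to V_{R'}$, so $\mathcal B_R$ and $\mathcal B_{R'}$ are congruent.

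**Lemma 5.** *Let $P$ be a Sylow $p$-subgroup of $\operatorname{Aut}(C)$.*

- *(a) If a quadratic function $G$ is CCZ-equivalent to $F$, then $P$ contains a translation group $R$ with $\mathcal B_R$ congruent to $\mathcal B_G$.*
- *(b) For every translation group $R$ there is a quadratic $G:V_R\to Y$, CCZ-equivalent to $F$, with $\mathcal B_G=\mathcal B_R$.*

*Proof.* (a) An affine equivalence of the graphs induces a permutation $\pi$ of $V$ with $C_G\circ\pi=C$. Pull back the ordinary translations by $\pi$, and conjugate the resulting group into $P$.

(b) The quotient of $C$ by the $R$-affine functions has dimension at most $m$. So there is a quadratic $G:V_R\to Y$ with $C_G=C$. Normalize $F(0)=G(0)=0$. The $n+m$ coordinate functions of either graph span $\{f\in C:f(0)=0\}$. These two tuples of functions therefore differ by an invertible matrix, which maps one graph onto the other. ∎

The permutations of $\mathbb F_p^n$ of the form
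$$\xi\mapsto\bigl(\xi_i+h_i(\xi_1,\dots,\xi_{i-1})\bigr)_{i=1}^n,$$
with arbitrary functions $h_i$, form a group $\mathcal U$ of order $p^{1+p+\dots+p^{n-1}}$. It is a Sylow $p$-subgroup of the symmetric group. We can therefore label the points of $V$ by $\mathbb F_p^n$, not necessarily linearly, so that $P\le\mathcal U$. Call this a *triangular labelling*.

## 3. Proof of Theorem 4

Let $p$ be odd. By Lemma 5(a), it suffices to show that any two translation groups $T,R\le P$ are conjugate in $\operatorname{Aut}(C)$.

Let $\iota_R$ be negation in $V_R$. For $f\in C$, the function $f\circ\iota_R-f$ is $R$-linear. Hence $\iota_R\in\operatorname{Aut}(C)$.

Take a triangular labelling. Suppose that the labels of $a=r(0)$ and $b=r'(0)$, where $r,r'\in R$, agree in their first $i-1$ coordinates. The element $(rr')^{-1}\in\mathcal U$ sends $a$ to $\iota_R(b)$ and $b$ to $\iota_R(a)$. Therefore
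$$\iota_R(b)_i-\iota_R(a)_i=a_i-b_i .$$
So $\iota_R(a)_i+a_i$ depends only on $a_1,\dots,a_{i-1}$, which says that $\iota_R\in-\mathcal U$. The same holds for $\iota_T$.

Both involutions thus lie in the stabilizer of $0$ in $\operatorname{Aut}(C)\cap(\mathcal U\cup-\mathcal U)$. This group has order $2p^j$ for some $j$, so its involutions are conjugate by Sylow's theorem. Replacing $R$ by a conjugate, we may assume $\iota_R=\iota_T$.

An $R$-linear function $f$ lies in $C$, so it is $T$-quadratic. It also satisfies $f\circ\iota_T=-f$, so it is $T$-linear. Hence $V_R=V_T$ and $R=T$. ∎

## 4. Proof of Theorem 1(i) and (ii)

From now on $p=2$. Call two distinct translation groups *adjacent* if each normalizes the other.

**Lemma 6.** *If $C$ has no adjacent translation groups, then all its translation groups are conjugate, and $F$ is rigid.*

*Proof.* Let $T\le P$ be a translation group, and put $Q=N_P(T)$. If $Q\ne P$, there is some $g\in N_P(Q)\setminus Q$, because $P$ is a $2$-group. Then $T$ and $gTg^{-1}$ are distinct normal subgroups of $Q$, so they are adjacent.

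Thus every translation group in $P$ is normal in $P$. Two of them would be adjacent, so there is only one. Apply Sylow's theorem and Lemma 5(a). ∎

**Lemma 7.** *Let $T,S$ be adjacent. There is a nonzero alternating bilinear product $V_T\times V_T\to V_T$ such that:*

- *(a) $(xy)z=0$ for all $x,y,z$;*
- *(b) $b(x,yz)+b(y,zx)+b(z,xy)=0$ for all $b\in\mathcal B_T$ and all $x,y,z$;*
- *(c) the form $(x,y)\mapsto\lambda(xy)$ lies in $\mathcal B_T$ for every $\lambda\in V_T^*$.*

*Proof.* Write $+$ and $\oplus$ for the additions of $V_T$ and $V_S$. Since $S$ normalizes $T$, it acts affinely on $V_T$. So the element $s_x\in S$ with $s_x(0)=x$ has the form
$$s_x(y)=x\oplus y=x+y+xy,$$
with $xy$ linear in $y$. Since $\oplus$ is commutative and $x\oplus x=0$, the product is bilinear and alternating. It is nonzero because $S\ne T$.

(a) The commutator of $s_x$ with $T$-translation by $y$ is $T$-translation by $xy$. It lies in $S$, since $T$ normalizes $S$. So it equals $s_{xy}$, which proves (a).

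(b) By (a), $x\oplus y\oplus z=x+y+z+xy+yz+zx$. Let $f\in C$ have $T$-polar form $b$. As $f$ is $S$-quadratic, its values at the eight $\oplus$-subsums of $x,y,z$ add to zero. Expanding gives
$$b(x,yz)+b(y,zx)+b(z,xy)+b(xy,yz)+b(yz,zx)+b(zx,xy)=0.$$
When $z$ is itself a product, this reduces to $b(z,xy)=0$. Hence the last three terms always vanish.

(c) The two additions agree on the span of the products. So some $S$-linear function $g\in C$ agrees with $\lambda$ on that span. From $x\oplus y=(x+y)\oplus xy$ we obtain $g(x)+g(y)=g(x+y)+\lambda(xy)$. Thus $\lambda(xy)$ is the $T$-polar form of $g$. ∎

For such a product, let $Z$ be the span of all products, and put
$$\operatorname{Ann}y=\{x:xy=0\},\qquad K(a)=\{x:b(a,x)=0\text{ for all }b\in\mathcal B_T\}.$$
By Lemma 5(b), $\max_{a\ne0}|K(a)|=\delta(F)$.

**Proof of (i).** Write $\delta(F)=2^t$, and suppose that an adjacent pair exists. Choose $y,z$ with $yz\ne0$. Lemma 7(a) and (b) give
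$$Z\subseteq\operatorname{Ann}y\cap\operatorname{Ann}z\subseteq K(yz).\tag{1}$$
All three spaces have dimension at most $t$. The middle one is the kernel of the linear map
$$V_T\to Z\times Z,\qquad x\mapsto(xy,xz).\tag{2}$$
Hence $n\le3t$. So if $3t<n$, there is no adjacent pair, and Lemma 6 applies. ∎

**Proof of (ii).** A quadratic Boolean function whose polar form has rank $\rho$ has largest absolute Walsh coefficient $2^{n-\rho/2}$. The hypothesis therefore says that every nonzero form in $\mathcal B_T$ has rank greater than $2n/3$. By Lemma 5(b), this holds for every translation group $T$.

We first remove the common radical of $\mathcal B_T$. The $T$-translations by elements of this radical form the group
$$D=\{g\in\operatorname{Sym}(V):f\circ g+f\text{ is constant for every }f\in C\}.$$
Indeed, the condition for $T$-linear $f$ already forces $g\in T$. So $D$ does not depend on $T$.

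Every $f\in C$ is the sum of a $D$-invariant member of $C$ and a $T$-linear function. The $D$-invariant members of $C$, viewed on the set of $D$-orbits, thus have $T/D$ as a translation group. Its form space is $\mathcal B_T$, viewed modulo the common radical. Congruences of these quotient form spaces lift, and the rank hypothesis persists. So we may assume $D=1$.

Suppose that an adjacent pair exists. Since $Z\ne0$, some $b\in\mathcal B_T$ has $b(Z,V_T)\ne0$. Put
$$Z_0=Z\cap\operatorname{rad}b,\qquad r=\dim Z/Z_0,\qquad E=\{x:b(x,Z)=0\}.$$
Then $E$ has codimension $r$. By Lemma 7(b), $xy\in Z_0$ for all $x,y\in E$.

Choose a linear form $\lambda$ vanishing on $Z_0$ but not on $Z$. By Lemma 7(c), $\lambda(xy)$ is a nonzero form in $\mathcal B_T$. It vanishes on $E\times E$, so its rank is at most $2r$. Its radical contains $Z$, so its rank is at most $n-r$. Its rank is therefore at most $2n/3$, a contradiction. Lemma 6 finishes the proof. ∎

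## 5. Proof of Theorem 1(iii)

Adding dummy variables preserves CCZ-equivalence and only enlarges the common radicals of the form spaces. So we may assume $n=5$. Let $T,R\le P$ be distinct translation groups. We show that $\mathcal B_T$ and $\mathcal B_R$ are congruent.

In a triangular labelling, the partition by the first $i$ coordinates is $P$-invariant. It is therefore a partition into cosets of a subspace, both in $V_T$ and in $V_R$. Hence there are $T$-linear coordinates $x_i$ and $R$-linear coordinates $y_i$ with
$$x_i=y_i+h_i(y_1,\dots,y_{i-1}).$$
Each $h_i$ lies in $C$, so it is quadratic in both coordinate systems.

**Normal forms.** We claim that separate linear changes of the two systems give one of the following, with $\alpha,\gamma\in\mathbb F_2$:

- (I) $x=(y_1,\ y_2,\ y_3,\ y_4,\ y_5+y_1y_2+y_3y_4)$;
- (II) $x=(y_1,\ y_2,\ y_3,\ y_4+y_1y_2,\ y_5+\alpha y_1y_4+\gamma y_2y_3)$;
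- (III) $x=(y_1,\ y_2,\ y_3+y_1y_2,\ y_4+y_1y_3,\ y_5+\alpha y_1y_4+\gamma y_2y_3)$.

The functions $h_1,h_2$ are linear, and linear terms of $h_5$ can be absorbed into $y_5$. Note also that $\mathrm{GL}_2(\mathbb F_2)$ preserves $y_1y_2$ modulo linear terms. Let $d$ be the dimension of the span of the quadratic parts of $h_3,h_4$.

If $d=0$, we may take $x_i=y_i$ for $i\le4$, and $h_5=y_1y_2+y_3y_4$ or $h_5=y_1y_2$. The first is (I). The second is (II) after interchanging the last two coordinates.

If $d=1$, the first four coordinates can be put as in (II), interchanging the third and fourth if necessary. The only monomial $y_iy_j$ with $i<j\le4$ that is not quadratic in $x$ is $y_3y_4$, so it does not occur in $h_5$. After possibly adding $x_4$ to $x_5$, we have $h_5=ay_4+a'y_3$ with $a,a'\in\langle y_1,y_2\rangle$. If $a=0$, arrange $a'=\gamma y_2$. Otherwise arrange $a=y_1$, and remove any term $y_1y_3$ by adding the third coordinate to the fourth in both systems. This gives (II).

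If $d=2$, the quadratic part of $h_3$ is $y_1y_2$. That of $h_4$ is $ay_3$ modulo $y_1y_2$, with $0\ne a\in\langle y_1,y_2\rangle$. So the first four coordinates can be put as in (III). In terms of $x$, the monomials $y_2y_4$ and $y_3y_4$ have cubic parts $x_1x_2x_3$ and $x_1x_2x_4$, while the other four monomials are quadratic. So neither occurs in $h_5$. Adding multiples of $x_3,x_4$ to $x_5$ gives (III).

**The congruence.** Put $M=\langle1,x_1,\dots,x_5,y_1,\dots,y_5\rangle\subseteq C$. For $f=\sum_{i<j}c_{ij}x_ix_j\in C$, put $f^\flat=\sum_{i<j}c_{ij}y_iy_j$. We find an invertible linear substitution $A$ of the $y_i$, independent of $f$, such that
$$f^\flat\circ A\equiv f\pmod M.$$
Then $f^\flat\circ A\in C$, so $\mathcal B_T$ is congruent to a subspace of $\mathcal B_R$. Both have dimension $\dim C-6$, so this suffices.

Put $\Delta_{ij}=x_ix_j+y_iy_j$. The function $f+f^\flat=\sum c_{ij}\Delta_{ij}$ is quadratic in $y$. In case (I), only the $\Delta_{i5}$ are nonzero, and their cubic parts are independent. So $f=f^\flat$, and $A=1$ works.

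In the other cases put $e=\gamma y_2y_3\equiv\alpha y_1y_4\pmod M$. The cubic monomials containing $y_5$ force $c_{45}=0$ in (II), and $c_{35}=c_{45}=0$ in (III). Moreover $\Delta_{12},\Delta_{13},\Delta_{23},\Delta_{14}\in M$. The remaining differences modulo $M$ are as follows.

| | (II) | (III) |
|---|---|---|
| $\Delta_{24}$ | $0$ | $y_1y_2y_3$ |
| $\Delta_{34}$ | $y_1y_2y_3$ | $y_1y_2y_3+y_1y_2y_4$ |
| $\Delta_{15}$ | $e+\gamma y_1y_2y_3$ | $e+\gamma y_1y_2y_3$ |
| $\Delta_{25}$ | $e+\alpha y_1y_2y_4$ | $e+\alpha y_1y_2y_4$ |
| $\Delta_{35}$ | $e+\alpha y_1y_3y_4$ | not needed |

The cubic terms must cancel, so $A=1$ works if $e\in M$. Two cases remain.

- In (II) with $\alpha=1$, cancellation gives $c_{25}=c_{35}=0$. So $f+f^\flat\equiv c_{15}y_1y_4$. Take $A:y_5\mapsto y_5+y_4$.
- In (III) with $\alpha=\gamma=1$, cancellation gives $c_{34}=c_{25}$ and $c_{24}=c_{15}+c_{25}$. So $f+f^\flat\equiv c_{24}y_2y_3$. Take $A:y_4\mapsto y_4+y_3$. ∎

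## 6. The threshold: Theorem 3(a) and (b)

"Linear" still means $\mathbb F_2$-linear unless stated otherwise. Put $[u,v]=u_1v_2+u_2v_1$ for $u,v\in U$.

### Proof of (a)

The polar map of $F_{H,J}$ is
$$B\bigl((u,z),(v,z')\bigr)=\bigl([u,v],\ zv+z'u+B_H(u,v),\ B_J(u,v)\bigr).\tag{3}$$
Write $K(a)=\ker B(a,\cdot)$. For $z\ne0$ we have $K(0,z)=0\times\mathbb F$. If $u\ne0$ and $(v,z')\in K(u,z)$, then $v\in\mathbb Fu$ and $v$ determines $z'$. Hence $\delta(F_{H,J})=q$.

Let $C=C_{F_{H,J}}$. For $c\in\mathbb F$, let $S_c$ be the group of translations in the coordinates $(u,\,z+cu_1u_2)$. In these coordinates $C$ is the space associated with $F_{H+cN,J}$. So $S_c$ is a translation group, and $F_{H+cN,J}$ is CCZ-equivalent to $F_{H,J}$ by Lemma 5(b).

Explicitly, $S_c$ consists of the maps
$$(u,z)\mapsto(u+a,\ z+c[a,u]+d),\qquad a\in U,\ d\in\mathbb F.$$
Any two of these groups intersect in the group $\mathcal Z$ of translations by $0\times\mathbb F$, and their commutators lie in $\mathcal Z$. So the $S_c$ normalize one another and generate a $2$-group $\Sigma$.

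**Lemma 8.** *If $Q$ is a $2$-group with $\Sigma\le Q\le\operatorname{Aut}(C)$, the only translation groups in $Q$ are the $S_c$.*

*Proof.* Let $R\le Q$ be a translation group. A regular abelian group is its own centralizer in the symmetric group. So a nontrivial central element $w$ of $Q$ lies both in $R$ and in $S_0\cap S_1=\mathcal Z$.

The functions $f\circ w+f$, $f\in C$, are $R$-affine. Applying this to the components of $zu+H(u)$ shows that $u:V_R\to U$ is linear.

Let $r\in R$ satisfy $u(r(0))=0$. Then $r(u,z)=(u,z+\varphi(u,z))$ for some function $\varphi$. Taking differences of $z$ and of $zu+H(u)$ under $r$ shows that $\varphi$ and $\varphi u$ are $R$-affine. Write $\varphi=\varphi(0)+\ell$, with $\ell$ linear on $V_R$. The polar map of $\varphi u$ vanishes, so
$$\ell(a)u(b)+\ell(b)u(a)=0\qquad(a,b\in V_R).$$
If $u(a)\ne0$, choosing $u(b)\notin\mathbb Fu(a)$ gives $\ell(a)=0$. These $a$ span $V_R$, so $\ell=0$ and $r\in\mathcal Z$. There are $q$ such elements $r$, so $\mathcal Z\le R$.

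Choose an $R$-linear projection $z'$ onto $0\times\mathbb F\cong\mathbb F$. Then $(u,z')$ are $R$-linear coordinates, and $z'=z+h(u)$ with $h(0)=0$. The components of $z'$ lie in $C$, so $h$ is quadratic.

Since $zu+H(u)=z'u+H(u)+h(u)u$ is $R$-quadratic, the map $h(u)u$ is quadratic. Its third derivative therefore vanishes:
$$B_h(v,v')\,u+B_h(u,v')\,v+B_h(u,v)\,v'=0.$$
Take an $\mathbb F$-basis $u,v$ of $U$ and put $v'=\lambda u+\mu v$. The coefficient of $v$ gives $B_h(u,v')=\mu B_h(u,v)$. Thus $B_h$ is $\mathbb F$-bilinear and alternating, so $B_h=c[\cdot,\cdot]$ for some $c$. Then $h(u)+cu_1u_2$ is linear, and $R=S_c$. ∎

Lemma 5(a), applied to a Sylow $2$-subgroup containing $\Sigma$, now proves (a). ∎

### Proof of (b)

By Lemma 6 there is an adjacent pair $T,S$. We use the product of Lemma 7 and the notation following it. Since $n=3t$, equality holds throughout the dimension count for (1) and (2). So, whenever $yz\ne0$,
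$$Z=\operatorname{Ann}y\cap\operatorname{Ann}z=K(yz),\qquad\dim Z=t,\tag{4}$$
and the map (2) is onto. In particular, $Z$ is the annihilator of $V_T$.

*Step 1: the product.* Regard the product as defined on $\bar U=V_T/Z$, which has dimension $2t$. For $0\ne y\in\bar U$ we have $y\bar U=Z$. So the annihilator $A_y\subseteq\bar U$ of $y$ has dimension $t$.

The product vanishes on $A_y$. Indeed, if $a,b\in A_y$ and $ab\ne0$, then (4) gives $y\in A_a\cap A_b=0$. Hence $A_x=A_y$ for all nonzero $x\in A_y$. There are therefore exactly $q+1$ spaces $A_y$, and they are pairwise complementary.

We now use the standard nucleus argument from semifield theory. Write $\bar U=E\times E$ so that $E\times0$, $0\times E$ and the diagonal are among the $A_y$. Put $a*b=(a,0)(0,b)\in Z$. This bilinear map has no zero divisors. It is commutative because the product vanishes on the diagonal. The $q$ spaces $A_y\ne0\times E$ are graphs of maps $\phi\in\operatorname{End}E$ satisfying
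$$\phi(a)*b=a*\phi(b).\tag{5}$$

Consider the ring of all $\phi\in\operatorname{End}E$ for which some $\psi\in\operatorname{End}E$ satisfies $\phi(a)*b=a*\psi(b)$ identically. If such a $\phi$ kills some $a\ne0$, then $\psi=0$, and so $\phi=0$. The ring is thus a finite division ring, hence a field.

This field has at least $q$ elements, and $E$ is a vector space over it with $|E|=q$. So it is $\mathbb F$, all its elements satisfy (5), and $E=\mathbb Fe$ for any $e\ne0$. Then $(\lambda e)*(\mu e)=e*(\lambda\mu e)$. We may therefore identify $\bar U$ with $U$ and $Z$ with $\mathbb F$ so that the product is $[\cdot,\cdot]$.

*Step 2: the function.* Choose a complement to $Z$, so that $V_T=U\times\mathbb F$. Let $G:V_T\to Y$ be given by Lemma 5(b). By (4), $B_G(Z,Z)=0$.

Put $\beta(u,z)=B_G((u,0),(0,z))$. Lemma 7(b), applied to $u,\lambda u,v$, gives
$$\beta(u,\lambda[u,v])=\beta(\lambda u,[u,v]).$$
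Hence $\beta(u,z)=j(zu)$, where $j(u)=\beta(u,1)$. The map $j$ is injective by (4). Up to an affine summand, we thus have $G(u,z)=G(u,0)+j(zu)$.

By Lemma 7(c), there is a linear map $\mu:Y\to\mathbb F$ such that $\mu\circ B_G$ is the product. It is onto, and $\mu\circ j=0$. Write $Y=\mathbb F\times U\times\mathbb F_2^k$, with $\mu$ the first projection and $j$ the inclusion of the second factor. Then $G$ equals some $F_{H,J}$ up to an affine summand.

Since $F$ is CCZ-equivalent to $G$, part (a) shows that $F$ is EA-equivalent to some $F_{H+cN,J}$. ∎

## 7. Proof of Theorem 2

**Lemma 9.** *For $q\ge4$, the CCZ-equivalent quadratic functions*
$$F_0=(u_1u_2,\ zu_1,\ zu_2),\qquad F_N=(u_1u_2,\ zu_1+u_1^2u_2,\ zu_2+u_1u_2^2)$$
*are not EA-equivalent. Every $F_{cN}$ with $c\ne0$ is EA-equivalent to $F_N$.*

*Proof.* The second statement follows from $F_{cN}(u,cz)=(u_1u_2,\ c(zu+N(u)))$.

For the first, consider the EA-invariant property
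$$K(a+b)\subseteq K(a)+K(b)\quad\text{for all distinct nonzero }a,b.$$
It holds for $F_0$, where (3) gives $K(a)=\mathbb Fa$.

For $F_N$, we have $B_N(u,\lambda u)=(\lambda+\lambda^2)N(u)$. So for $u\ne0$, (3) gives
$$K(u,0)=\{(\lambda u,\ (\lambda+\lambda^2)u_1u_2):\lambda\in\mathbb F\}.$$
Thus $K(1,0,0)+K(0,1,0)=U\times0$. This does not contain $K(1,1,0)$ when $q>2$. ∎

The polar map of $X^{2^r+1}$ is $a^{2^r}b+ab^{2^r}$. For $a\ne0$ it vanishes exactly when $b\in\mathbb F_qa$, where $q=2^t$. So $\delta=q$.

If $n/t\ge4$, Theorem 1(i) applies. If $n/t=2$, every component form is zero or nondegenerate, and Theorem 1(ii) applies. If $n=3$, Theorem 1(iii) applies.

Finally, let $n=3t$ with $t\ge2$. The polar map is $\mathbb F$-bilinear and alternating, so it induces an $\mathbb F$-linear map $\bigwedge^2_{\mathbb F}\mathbb F^3\to\mathbb F^3$. Every bivector in dimension three is decomposable, and the polar map is nonzero on independent pairs. So the induced map is bijective.

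The same holds for $F_0$. Hence the Gold function is EA-equivalent to $F_0$. Theorem 3(a) and Lemma 9 give exactly two quadratic EA-classes. ∎

The nonzero component forms of $F_0$ are traces of nonzero alternating $\mathbb F$-forms on $\mathbb F^3$. They have rank $2t$, so $\Lambda(F_0)=2^{2n/3}$, as claimed in the introduction.

## 8. Proof of Theorem 3(c)

Let $\mathcal A$ be the space of alternating $\mathbb F_2$-bilinear maps $U\times U\to U$. Every member of $\mathcal A$ is $B_H$ for some quadratic $H$. Let $\mathcal T\subseteq\mathcal A$ consist of the maps
$$(u,v)\mapsto L(u)v+L(v)u+L'([u,v]),$$
with $L:U\to\mathbb F$ and $L':\mathbb F\to U$ linear. Then $\dim\mathcal T\le4t^2$.

For $\theta=(d,A)\in\mathbb F^*\times\Gamma\mathrm L_2(q)$, define an operator on $\mathcal A$ by
$$(\theta\beta)(u,v)=(dA)^{-1}\beta(Au,Av).$$

*Step 1: if $F_{H+cN}$ and $F_{H+c'N}$ are EA-equivalent and $c\ne c'$, then*
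$$\theta B_{H+c'N}+B_{H+cN}\in\mathcal T\quad\text{for some }\theta\ne(1,1).\tag{6}$$

Use the notation of Section 6, with $C=C_{F_H}$. The equivalence gives $g\in\operatorname{Aut}(C)$ with $gS_cg^{-1}=S_{c'}$. Both $\Sigma$ and $g\Sigma g^{-1}$ normalize $S_{c'}$. By Sylow's theorem in the normalizer of $S_{c'}$, we may assume that they lie in a common $2$-subgroup. By Lemma 8, $g$ then permutes the groups $S_\lambda$, so it normalizes $\mathcal Z$. Multiplying by an element of $S_{c'}$, we may also assume $g(0)=0$.

In the linear coordinates of $S_c$ and $S_{c'}$, we thus have $g(u,z)=(Au,\ \tau(z)+L(u))$, with $A,\tau,L$ linear and $A,\tau$ invertible. Moreover,
$$B_{F_{H+c'N}}(ga,gb)=M\,B_{F_{H+cN}}(a,b)$$
for some invertible linear map $M$.

Taking $a=(u,0)$ and $b=(0,z)$ gives $M(0,zu)=(0,\tau(z)Au)$. With $d=\tau(1)$, it follows that
$$M(0,u)=(0,dAu),\qquad A(zu)=d^{-1}\tau(z)Au.$$
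So $A$ is semilinear. Now take $a=(u,0)$ and $b=(v,0)$, and apply $(dA)^{-1}$ to the second component. This gives the containment in (6) with $\theta=(d,A)$.

If $\theta=(1,1)$, then $B_{(c+c')N}\in\mathcal T$. By (3), $F_{(c+c')N}$ would then be EA-equivalent to $F_0$, contrary to Lemma 9.

*Step 2: if $\theta\ne(1,1)$, then $\theta+1$ has rank at least $2t^2(t-1)$ on $\mathcal A$.*

Let $W=\bigwedge^2_{\mathbb F_2}U$, of dimension $w=t(2t-1)$, so that $\dim\mathcal A=2tw$. The kernel of $\theta+1$ is $\operatorname{Hom}_{\mathbb F_2[X]}(W,U)$, where $X$ acts as $\bigwedge^2A$ on $W$ and as $dA$ on $U$.

Let $\nu(E)$ be the minimal number of generators of a finite $\mathbb F_2[X]$-module $E$. Decomposition into cyclic modules gives
$$\dim\operatorname{Hom}_{\mathbb F_2[X]}(W,U)\le\min\{w\,\nu(U),\ 2t\,\nu(W)\}.$$
If $X$ acts invertibly on $E$, then $X+1$ is the only possible linear factor of its characteristic polynomial. Hence
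$$\nu(E)\le\max\{\dim\ker(X+1),\ \tfrac12\dim E\}.$$

Suppose $dA\ne1$. Its fixed space is either a proper $\mathbb F$-subspace of $U$, or a space of dimension at most two over a proper subfield of $\mathbb F$. So it has $\mathbb F_2$-dimension at most $t$. Then $\nu(U)\le t$, and the rank is at least $tw\ge2t^2(t-1)$.

Suppose $dA=1$. Then $A$ is a scalar different from $1$. None of its $2t$ eigenvalues $\alpha_i$ over $\overline{\mathbb F}_2$ equals its own inverse. The pairs $\{i,j\}$ with $\alpha_i\alpha_j=1$ thus form a bipartite graph on $2t$ vertices, so there are at most $t^2$ of them. Hence $\nu(W)\le t^2$, and the rank is at least $2t(w-t^2)=2t^2(t-1)$.

*Step 3: counting.* For fixed $(\theta,c,c')$, condition (6) puts $(\theta+1)B_H$ in a fixed coset of $\mathcal T$. By Step 2, this holds for a proportion at most $2^{4t^2-2t^2(t-1)}$ of all $B_H\in\mathcal A$.

There are fewer than $tq^7$ triples $(\theta,c,c')$. For $t\ge4$, the total proportion is therefore less than
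$$t\,2^{7t-2t^2(t-3)}\le t\,2^{-t}<1.$$
So some $H$ satisfies none of the conditions (6). By Step 1, the $q$ functions $F_{H+cN}$ are then pairwise EA-inequivalent. ∎
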